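# A heat-flow proof of the uniform bounds for bilinear multipliers with a quasiconformally embedded singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Fraccaroli, Saari and Thiele on uniform bounds for trilinear multiplier forms, in every dimension and in the whole strict local $L^2$ range. The proof differentiates two scalar energies along a Gaussian flow. It uses no tiles, trees, stopping times, phase space projections, paraproduct estimates, maximal functions or interpolation.

## 1. Introduction

Let $\Gamma=\{(\tau,\tau,\tau):\tau\in\mathbb R^d\}$. Given invertible real $d\times d$ matrices $L_1,L_2,L_3$ and a bounded symbol $m$ on $\mathbb R^{3d}$, put

$$\Lambda(f_1,f_2,f_3)=\int_{\mathbb R^{3d}}\delta_0(\xi_1+\xi_2+\xi_3)\,m(L_1^{-1}\xi_1,L_2^{-1}\xi_2,L_3^{-1}\xi_3)\prod_{n=1}^3\widehat f_n(\xi_n)\,d\xi ,$$

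where $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$.

**Theorem.** *Let $d\ge1$, $K\ge1$, and $2<p_1,p_2,p_3<\infty$ with $\sum 1/p_n=1$. Suppose that*

$$L_1+L_2+L_3=0,\qquad \|L_n\|\,\|L_n^{-1}\|\le K\quad(n=1,2,3),$$

*and that $m\in C^{5d+5}(\mathbb R^{3d}\setminus\Gamma)$ satisfies*

$$|\partial^\alpha m(\eta)|\le \operatorname{dist}(\eta,\Gamma)^{-|\alpha|},\qquad|\alpha|\le 5d+5 .$$

*Then, for all Schwartz functions $f_1,f_2,f_3$,*

$$|\Lambda(f_1,f_2,f_3)|\le C(d,K,p_1,p_2,p_3)\prod_{n=1}^3\|f_n\|_{p_n}.$$

This contains Theorem 1.1 of Fraccaroli, Saari and Thiele [4]. They assume $100d$ derivatives and $\|L_n\|^d\le K\det L_n$. The latter condition implies ours, because $|\det L_n|\le\|L_n\|^{d-1}/\|L_n^{-1}\|$. In particular, the theorem includes the uniform bounds for the bilinear Hilbert and Beurling transforms in this range.

### Previous results

For $d=1$, Lacey and Thiele [8] proved bounds for the bilinear Hilbert transform with constants depending on $L$. Thiele [12] proved the first uniform estimate, of weak type. Grafakos and Li [6] obtained uniform bounds in the strict local $L^2$ range, and Li [9] and Uraltsev and Warchalski [13] enlarged the range. Muscalu, Tao and Thiele [10] treated general one-dimensional symbols.

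To our knowledge, the only previous proof in all dimensions is that of [4]. It combines a tensorized Whitney model, a uniform paraproduct estimate, a tree estimate based on the phase space projections of the companion paper [5], three tree selection procedures, and multilinear interpolation.

Recently OpenAI [11] bounded the triangular Hilbert transform using a matrix energy and Gaussian heat flow. That theorem concerns the one-dimensional Hilbert kernel at the exponents $(3,3,3)$, and does not contain the theorem above.

### What is new

The contribution is the proof. The slightly weaker hypotheses are a by-product, and we claim no new exponents.

At each position, frequency and scale we define the local mass $\rho$ of the triple $(f_1,f_2,f_3)$ and its local frequency variance $W$. The variance measures the distance from a triple of pure waves with frequencies $(L_1\sigma,L_2\sigma,L_3\sigma)$. There are three steps.

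1. As the scale grows, mass spreads in space and splits in frequency. Both effects decrease a convex functional of $\rho$, and the decrease controls $W$ (Section 3). Taking the frequency parameter to be *complex* gives an exact identity for this decrease.
2. A second energy controls an oscillating local average $Z$ of the product of two of the functions (Section 4).
3. The form is the integral of a density that is bounded pointwise in terms of the mass, the variance and $Z$ (Section 5).

An integration over amplitudes then gives all exponents at once (Section 6). We use only calculus, Fourier inversion, and the inequalities of Cauchy–Schwarz and Jensen.

**Sources of ideas.** The plan of controlling a trilinear form by the heat dissipation of a convex energy that couples its inputs comes from [11]. It has precursors in the telescoping arguments of Kovač [7] and Durcik [3]. Our energies are scalar, so no trace inequalities are needed. Holomorphic Gaussian windows go back to Bargmann [1], and related integral identities appear in Carlen [2]. Treating the product of two of the functions as one object parallels the bilinear embedding of [13]. No result from these papers is used.

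## 2. Setup

The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$ and $K$, and in Section 6 also on the exponents. Dot products of complex vectors are bilinear.

### Normalization

Since $|m|\le1$, the form is continuous on Schwartz space. So we may assume $0\ne\widehat f_n\in C_c^\infty$. The class of symbols is dilation invariant, so we may multiply all the $L_n$ by a common positive constant. After relabelling, rescaling and changing variables, we have $\|L_1\|,\|L_2\|\ge\|L_3\|=K$ and

$$f_n(x)=\int a_n(\eta_n)e^{ix\cdot L_n\eta_n}d\eta_n,\qquad \Lambda=(2\pi)^d\int\delta_0\Big(\sum_n L_n\eta_n\Big)m(\eta)\prod_n a_n(\eta_n)\,d\eta,$$

with $a_n\in C_c^\infty(\mathbb R^d)$. The norms $\|L_1\|$ and $\|L_2\|$ differ by a factor of at most $2$, since $\sum L_n=0$. Put

$$\ell=\frac1{\max(\|L_1^{-1}\|,\|L_2^{-1}\|)},\qquad A_1=\ell L_1^{-1},\qquad A_2=-\ell L_2^{-1}.$$

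Then

$$\ell\ge1,\qquad\|L_n^{-1}\|\le1,\qquad\|L_3\|=K,\qquad\|A_n\|\le1,\qquad\|A_n^{-1}\|\le2K.\tag{1}$$

The point of the theorem is uniformity as $\ell\to\infty$. We write $\xi=L_1\eta_1+L_2\eta_2$ and $\zeta=\ell(\eta_1-\eta_2)$. The relation $\sum L_n=0$ gives

$$\zeta=A_1(\xi+L_3\eta_2)=A_2(\xi+L_3\eta_1).\tag{2}$$

Finally, put

$$|f|^2=\sum_n|f_n|^2,\qquad N(f)=\int_{\{|f|^2>1/8\}}|f|^2\,dx .$$

### Frequency windows

We work on the space of $(x,w,t)\in\mathbb R^d\times\mathbb C^d\times(0,\infty)$ with the measure

$$d\nu=t^{d}\,dx\,dw\,\frac{dt}t,$$

where $dw$ is Lebesgue measure on $\mathbb R^{2d}$. For $\eta\in\mathbb R^d$ let

$$G_{t,w}(\eta)=\exp\big(-\tfrac t2|\eta|^2+t\,\eta\cdot w-\tfrac t2|w|^2\big).$$

Set $G_1=G_{t,w}(\eta_1)$, $G_2=G_{t,\bar w}(\eta_2)$ and $G_3=G_{t,w}(\eta_3)$. Note the conjugate in $G_2$. Define

$$u_n(x)=\int G_n\,a_n(\eta_n)\,e^{ix\cdot L_n\eta_n}\,d\eta_n .$$

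We write $q(\eta_n)u_n$ for the result of inserting the multiplier $q(\eta_n)$ in this integral. Thus $\eta_nu_n=-iL_n^{-1}\nabla u_n$, and $e^{is\cdot\eta_n}$ acts as translation by $L_n^{-T}s$.

### Mass and variance

Let $g$ and $\gamma_n$ be the centred Gaussian probability densities on $\mathbb R^d$ with covariances $tI$ and $t(2I-L_n^{-T}L_n^{-1})$. By (1), the second covariance lies between $tI$ and $2tI$. Define

$$\rho_n=\gamma_n*|u_n|^2>0,\qquad\rho=\rho_1+\rho_2+\rho_3 .$$

For $\sigma\in\mathbb C^d$ let

$$Q(\sigma)=t\Big(\gamma_1*|(\eta_1-\sigma)u_1|^2+\gamma_2*|(\eta_2-\bar\sigma)u_2|^2+\gamma_3*|(\eta_3-\sigma)u_3|^2\Big).$$

At each point $(x,w,t)$ put

$$V=\min_{\sigma\in\mathbb C^d}Q(\sigma),\qquad W=\min_{\sigma\in\mathbb R^d}Q(\sigma).$$

A general symbol produces kernels with polynomial tails, so we also need a slowly decaying window. Let $P_s$ be the Poisson kernel, that is, the kernel of $e^{-s|D|}$ with $|D|=\sqrt{-\Delta_x}$. Put $\tilde\gamma_n=P_{\sqrt t}*\gamma_n$. *A tilde on any quantity means that $\gamma_n$ is replaced by $\tilde\gamma_n$.* At $t=1$,

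$$g(y)\lesssim\gamma_n(y)\lesssim\tilde\gamma_n(y)\approx(1+|y|)^{-d-1}.\tag{3}$$

### The product of the first two functions

For a polynomial $q(\eta_1,\eta_2)$ put

$$[q]=\iint q\;e^{-t|\zeta|^2/2}\,G_1G_2\,a_1(\eta_1)a_2(\eta_2)\,e^{ix\cdot\xi}\,d\eta_1d\eta_2,\qquad b=[1],\qquad Z=\sqrt t\,[\zeta].$$

In physical space,

$$b(x)=\int u_1(x+A_1^Ty)\,u_2(x+A_2^Ty)\,g(y)\,dy.\tag{4}$$

### Scaling and boundary values

Replacing $f$ by $f(r\,\cdot)$ replaces each of $\rho$, $V$, $W$, $t|\nabla_x\rho|^2$, $b$, $Z$ by its value at $(rx,w/r,r^2t)$. The same holds with tildes. We use this to reduce computations to $t=1$.

Put $v=\sqrt t\,w$, so that $dv=t^ddw$. For $t\le t_0$, integration by parts gives

$$|u_n(x)|\le C_{f,L,t_0}\,e^{-|v|^2/4}(1+|x|)^{-1}.$$

Hence $\rho$ is bounded and tends to $0$ as $|x|+|v|\to\infty$, uniformly for $t\le t_0$. As $t\to0$ with $v$ fixed, $u_n\to e^{-|v|^2/2}f_n$ uniformly, so $\rho\to e^{-|v|^2}|f|^2$.

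Call a smooth function $\Phi$ on $[0,\infty)$ *admissible* if it vanishes on $[0,\frac14]$ and $0\le\Phi(s)\lesssim s$. For such $\Phi$, the function $\Phi(\rho)$ has compact support in $(x,v)$, uniformly for $t\le t_0$. This justifies the differentiations under the integral and integrations by parts in Sections 3 and 4. By dominated convergence,

$$\lim_{t\to0}t^d\iint\Phi(\rho)\,dx\,dw=\iint\Phi\big(e^{-|v|^2}|f|^2\big)\,dx\,dv\lesssim\int_{\{|f|^2>1/4\}}|f|^2 .\tag{5}$$

All of this holds for $\tilde\rho$ as well.

## 3. The first energy

### Evolution equations

Let $\partial_j,\bar\partial_j$ be the complex derivatives in $w_j$, so that $\Delta_w=4\sum_j\partial_j\bar\partial_j$. Put

$$\mathcal L=t\partial_t+\frac1{4t}\Delta_w+d .$$

We have $\overline{G_{t,w}}=G_{t,\bar w}$ and

$$G_{t,w}(\eta)\,G_{t,\bar w}(\eta')=e^{-t(\eta-\bar w)\cdot(\eta'-w)}\;e^{-t|\eta-\eta'|^2/2}.$$

Direct differentiation shows that $\mathcal L$ annihilates the first factor on the right. The second factor does not depend on $w$.

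In the double Fourier integral for $|u_n|^2$, convolution with $\gamma_n$ turns the second factor into $e^{-t|L_n(\eta-\eta')|^2}$. Here $L_n(\eta-\eta')$ is the frequency in $x$. Therefore

$$\mathcal L\rho=t\Delta_x\rho,\qquad\mathcal L\tilde\rho=t\Delta_x\tilde\rho-\tfrac12\sqrt t\,|D|\tilde\rho.\tag{6}$$

The same factorization gives

$$\mathcal Lb=-c\,t\,[|\zeta|^2],\qquad c=\tfrac12(1+\ell^{-2})\in[\tfrac12,1].\tag{7}$$

### The variance as a Laplacian

The following is the standard computation of the Fubini–Study metric.

**Lemma 1.** *Let $U$ be a nowhere vanishing holomorphic map from $\mathbb C^d$ to a Hilbert space, and let $S$ be a bounded sesquilinear form on that space. Put*

$$\kappa=\min_{\mu\in\mathbb C^d}\sum_j\frac{\|\partial_jU-\mu_jU\|^2}{\|U\|^2},\qquad\beta=\frac{S(U,U)}{\|U\|^2}.$$

*Then*

$$\Delta_w\log\|U\|^2=4\kappa,\qquad|\nabla_w\beta|\le2\|S\|\kappa^{1/2},\qquad|\Delta_w\beta|\le8\|S\|\kappa .$$

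*Proof.* None of these quantities changes when $U$ is multiplied by a nonzero constant or by $e^{-\mu\cdot w}$. So at a given point we may assume that $\|U\|=1$ and $\partial_jU\perp U$ for all $j$. At that point $\kappa=\sum_j\|\partial_jU\|^2$, and the gradient of $\|U\|^2$ vanishes. Consequently

$$\partial_j\bar\partial_j\log\|U\|^2=\|\partial_jU\|^2,\qquad\partial_j\beta=S(\partial_jU,U),\qquad\bar\partial_j\beta=S(U,\partial_jU),$$

$$\partial_j\bar\partial_j\beta=S(\partial_jU,\partial_jU)-\beta\|\partial_jU\|^2 .$$

The claims follow, since $|\beta|\le\|S\|$. ∎

Fix $(x,t)$ and apply the lemma to

$$U(w)=e^{t|w|^2/2}\,(u_1,\overline{u_2},u_3)\in\bigoplus_{n=1}^3L^2\big(\gamma_n(x-y)\,dy\big).\tag{8}$$

This map is holomorphic, with $\|U\|^2=e^{t|w|^2}\rho$ and $\partial U=te^{t|w|^2/2}(\eta_1u_1,\overline{\eta_2u_2},\eta_3u_3)$. Thus $\kappa=tV/\rho$, and

$$\frac1{4t}\Delta_w\log\rho+d=\frac V\rho.\tag{9}$$

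To compare $V$ with $W$, complete the square: $Q(\sigma)=V+t\rho|\sigma-\sigma_*|^2$. Here $\rho\sigma_*$ is the sum of the three vectors $\gamma_n*(\overline{u_n}\,\eta_nu_n)$, with the second one conjugated. Since $\operatorname{Im}(\overline{u_n}\,\eta_nu_n)=-\frac12L_n^{-1}\nabla|u_n|^2$ and $\|L_n^{-1}\|\le1$,

$$W=V+t\rho\,|\operatorname{Im}\sigma_*|^2\le V+\frac t\rho\sum_n|\nabla_x\rho_n|^2.\tag{10}$$

### The energy identity

For admissible $\Phi$ put

$$\Psi(s)=s\Phi'(s)-\Phi(s),\qquad\Theta(s)=\int_0^s\Phi(r)\,\frac{dr}r .$$

The chain rule gives $\Delta_w\Theta(\rho)=\Phi'(\rho)\Delta_w\rho-\Psi(\rho)\Delta_w\log\rho$. Together with (9) and the definition of $\mathcal L$, this yields

$$(t\partial_t+d)\,\Phi(\rho)=\Phi'(\rho)\,\mathcal L\rho-\Psi(\rho)\frac V\rho-\frac1{4t}\Delta_w\Theta(\rho).\tag{11}$$

Formulas (9)–(11) hold with tildes, with the same proofs.

**Proposition 2.** *Let*

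$$R=\mathbf 1_{\{\rho\ge1/2\}}\frac V\rho+\mathbf 1_{\{1/2\le\rho\le3\}}\big(W+t|\nabla_x\rho|^2\big).$$

*Then $\int R\,d\nu\lesssim N(f)$ and $\int\tilde R\,d\nu\lesssim N(f)$.*

*Proof.* Fix a convex admissible $\Phi$ with $\Phi''=1$ on $[\frac13,6]$ and $\Phi''=0$ on $[7,\infty)$. Then $\Psi(s)=\int_0^sr\Phi''(r)\,dr$ is nonnegative, and $\Psi(s)\gtrsim1$ for $s\ge\frac12$. Integrating (11) in $(x,w)$ and using (6), we get

$$-t\frac d{dt}\Big(t^d\iint\Phi(\rho)\,dx\,dw\Big)=t^d\iint\Big(\Psi(\rho)\frac V\rho+t\,\Phi''(\rho)|\nabla_x\rho|^2\Big)dx\,dw.\tag{12}$$

Integrate against $dt/t$. The energy is nonnegative, so (5) gives

$$\int_{\{\rho\ge1/2\}}\frac V\rho\,d\nu+\int_{\{1/2\le\rho\le6\}}t|\nabla_x\rho|^2\,d\nu\lesssim\int_{\{|f|^2>1/4\}}|f|^2.\tag{13}$$

Now apply (13) with one function $f_n$ replaced by $\sqrt2f_n$. This replaces $\rho$ by $\rho+\rho_n\in[\rho,2\rho]$, and the integral on the right is then at most $2N(f)$. Writing $\rho_n=(\rho+\rho_n)-\rho$, we obtain

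$$\int_{\{1/2\le\rho\le3\}}t|\nabla_x\rho_n|^2\,d\nu\lesssim N(f).$$

With (10) and (13), this proves the bound for $R$.

For $\tilde R$, the only change is that the right side of (12) acquires the term $\frac12t^{d+1/2}\iint\Phi'(\tilde\rho)\,|D|\tilde\rho$. By convexity and Jensen's inequality,

$$\int\Phi'(\tilde\rho)\,(P_s*\tilde\rho-\tilde\rho)\,dx\le\int\Phi(P_s*\tilde\rho)\,dx-\int\Phi(\tilde\rho)\,dx\le0 .$$

Dividing by $s$ and letting $s\to0$ shows that the new term is nonnegative. It can therefore be discarded. ∎

## 4. The second energy

The next lemma rewrites the right side of (7), paired with $b$, as a square plus a divergence plus an error of size $W$.

**Lemma 3.** *Let $t=1$. There is a smooth real vector field $J$ such that, on the set $\{\rho\le3\}$,*

$$2\operatorname{Re}\big(\bar b\,[|\zeta|^2]\big)=2|Z|^2+\operatorname{div}_xJ+O(W),\qquad|J|+\big|\nabla_x|b|^2\big|\lesssim|Z|+W^{1/2}.$$

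*Proof.* Apply Cauchy–Schwarz in (4) and change variables, using (1) and (3). With $q_n(\eta_n)u_n$ in place of $u_n$, this gives

$$\big|[q_1(\eta_1)q_2(\eta_2)]\big|\lesssim\prod_{n=1}^2\big(\gamma_n*|q_n(\eta_n)u_n|^2\big)^{1/2}.\tag{14}$$

Introduce a second copy $(\eta_1',\eta_2')$ of the variables. Define a linear map $\langle\cdot\rangle$ on polynomials in all four variables by

$$\langle q(\eta_1,\eta_2)\,r(\eta_1',\eta_2')\rangle=[q]\,\overline{[r]}\qquad\text{for real polynomials }q,r .$$

Write $\dot\eta_n=\eta_n-\eta_n'$, and similarly $\dot\xi=\xi-\xi'$ and $\dot\zeta=\zeta-\zeta'$. Then

$$\nabla_x\langle q\rangle=i\langle\dot\xi\,q\rangle,\qquad\langle\dot\zeta\rangle=2i\operatorname{Im}(\bar bZ),\qquad\langle|\dot\zeta|^2\rangle=2\operatorname{Re}\big(\bar b\,[|\zeta|^2]\big)-2|Z|^2 .$$

Fix a point with $\rho\le3$, and let $\sigma\in\mathbb R^d$ attain $W$ there. By (14),

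$$|b|\lesssim1,\qquad|[\eta_n-\sigma]|\lesssim W^{1/2}\quad(n=1,2),\qquad\big|[(\eta_1-\sigma)\otimes(\eta_2-\sigma)]\big|\lesssim W .$$

Expanding $\dot\eta_n=(\eta_n-\sigma)-(\eta_n'-\sigma)$, we conclude that

$$|\langle\dot\zeta\rangle|\lesssim|Z|,\qquad|\langle\dot\eta_n\rangle|\lesssim W^{1/2},\qquad|\langle\dot\eta_1\otimes\dot\eta_2\rangle|\lesssim W.\tag{15}$$

By (2), $\dot\xi=A_1^{-1}\dot\zeta-L_3\dot\eta_2$. So (1) and (15) give the required bound for $\nabla_x|b|^2=i\langle\dot\xi\rangle$. Multiplying the two expressions for $\dot\zeta$ supplied by (2) gives

$$|\dot\zeta|^2=\dot\xi\cdot\big(A_1^T\dot\zeta+A_2^TA_1L_3\dot\eta_2\big)+A_1L_3\dot\eta_2\cdot A_2L_3\dot\eta_1 .$$

Apply $\langle\cdot\rangle$ to this identity and set $J=-i\langle A_1^T\dot\zeta+A_2^TA_1L_3\dot\eta_2\rangle$. The first term on the right becomes $\operatorname{div}_xJ$. By (1) and (15), the second is $O(W)$ and $J$ obeys the stated bound. ∎

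**Proposition 4.** $\displaystyle\int_{\{1\le\rho\le2\}}|Z|^2\,d\nu\lesssim N(f)$.

*Proof.* Fix $\chi\in C_c^\infty((\frac12,3))$ with $\chi\ge0$ and $\chi=1$ on $[1,2]$. Put

$$H=\chi^2,\qquad\Phi(s)=s^2H(s),\qquad\beta=b/\rho,\qquad h=|\beta|^2 .$$

This $\Phi$ is admissible. It and the associated functions $\Psi,\Theta$ are bounded and vanish on $[0,\frac12]$. The second energy is

$$E(t)=t^d\iint H(\rho)|b|^2\,dx\,dw=t^d\iint\Phi(\rho)\,h\,dx\,dw .$$

We claim that

$$tE'(t)\le t^d\iint\big(-\tfrac12H(\rho)|Z|^2+CR\big)\,dx\,dw.\tag{16}$$

By scaling, it suffices to prove this at $t=1$.

*Derivatives in $w$.* By (4), $\beta=S(U,U)/\|U\|^2$, where $U$ is the map (8) and

$$S(F,F')=\int F_1(x+A_1^Ty)\,\overline{F_2'(x+A_2^Ty)}\,g(y)\,dy .$$

As in (14), $\|S\|\lesssim1$. Lemma 1 therefore gives

$$|\beta|\lesssim1,\qquad|\Delta_w\beta|+|\Delta_wh|\lesssim V/\rho.\tag{17}$$

The product rule for $b=\rho\beta$ reads

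$$\mathcal Lb=\beta\,\mathcal L\rho+\rho\big(\partial_t\beta+\tfrac14\Delta_w\beta\big)+\tfrac12\nabla_w\rho\cdot\nabla_w\beta .$$

Multiply by $2\Phi(\rho)\bar\beta/\rho$ and take real parts. Omitting the argument $\rho$ of $H,\Phi,\Psi,\Theta$, we find

$$\Phi\,\partial_th=2H\operatorname{Re}(\bar b\,\mathcal Lb)-\frac{2\Phi}\rho\,h\,\mathcal L\rho-\tfrac12\Phi\operatorname{Re}(\bar\beta\Delta_w\beta)-\tfrac12\nabla_w\Theta\cdot\nabla_wh .$$

Add $h$ times (11), use $\Phi'-2\Phi/\rho=\rho^2H'$, and integrate by parts in $w$. The result is

$$\begin{aligned}E'(1)={}&\iint\Big(2H\operatorname{Re}(\bar b\,\mathcal Lb)+H'|b|^2\mathcal L\rho\Big)\,dx\,dw\\&+\iint\Big(\tfrac14\Theta\,\Delta_wh-\Psi h\frac V\rho-\tfrac12\Phi\operatorname{Re}(\bar\beta\Delta_w\beta)\Big)\,dx\,dw .\end{aligned}$$

By (17), the second integrand is $O(R)$.

*Derivatives in $x$.* In the first integral, insert (6), (7) and Lemma 3, and integrate by parts in $x$. The integrand becomes

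$$-2cH|Z|^2+H'\,\nabla_x\rho\cdot\big(cJ-\nabla_x|b|^2\big)-H''|b|^2|\nabla_x\rho|^2+O(HW).$$

It is supported where $\frac12\le\rho\le3$. Since $2c\ge1$ and $|H'|\lesssim H^{1/2}$, Lemma 3 bounds it above by

$$-H|Z|^2+CH^{1/2}|Z|R^{1/2}+CR\le-\tfrac12H|Z|^2+C'R .$$

This proves (16).

Finally, $E\ge0$. Also $h\lesssim1$ at every scale, so (5) gives $\limsup_{t\to0}E(t)\lesssim N(f)$. Integrate (16) against $dt/t$ and apply Proposition 2. ∎

## 5. A pointwise bound for the form

Put

$$z_1=A_2L_3(\eta_1-\eta_3),\qquad z_2=A_1L_3(\eta_2-\eta_3).$$

By (1), $|z_n|\approx|\eta_n-\eta_3|$. On the subspace $\sum L_n\eta_n=0$ we have $\xi=-L_3\eta_3$, so (2) gives $z_1=z_2=\zeta$ there. This common value vanishes only on $\Gamma$.

Fix a nonnegative radial $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\int_0^\infty\psi(\sqrt t\,z)^2\,dt/t=1$ for $z\ne0$. Fix also a smooth $\varphi\ge0$, supported in the unit ball of $\mathbb C^d$, with integral $1$. Define the $\mathbb C^d$-valued symbol

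$$M_{t,w}(\eta)=m(\eta)\,\psi(\sqrt t\,z_1)\,\psi(\sqrt t\,z_2)\,\varphi\big(\sqrt t(\eta_3-w)\big)\,\frac{e^{t|z_1|^2/2}}{G_1G_2G_3}\,\frac{z_1}{\sqrt t\,|z_1|^2}$$

and the density

$$T(x,w,t)=\int_{\mathbb R^{3d}}M_{t,w}(\eta)\cdot\sqrt t\,\zeta\,e^{-t|\zeta|^2/2}\prod_{n=1}^3G_n\,a_n(\eta_n)\,e^{ix\cdot L_n\eta_n}\,d\eta .$$

The integrand is compactly supported and of class $C^{5d+5}$, so $T$ is integrable in $x$. By Fourier inversion,

$$\int T\,dx=(2\pi)^d\int\delta_0\Big(\sum_n L_n\eta_n\Big)\,m(\eta)\,\psi(\sqrt t\,\zeta)^2\,\varphi\big(\sqrt t(\eta_3-w)\big)\prod_n a_n(\eta_n)\,d\eta .$$

By Fubini's theorem, the integral of the right side against $t^d\,dw\,dt/t$ is $\Lambda$. Hence

$$|\Lambda|\le\int|T|\,d\nu.\tag{18}$$

**Proposition 5.** *At every point, $|T|\lesssim\tilde\rho^{1/2}\,\tilde W+|Z|\,\tilde W^{1/2}$.*

*Proof.* By scaling, which replaces $m$ by a dilate, we may take $t=1$. Fix $(x,w)$, and write $M=M_{1,w}$ and $\tau=\operatorname{Re}w$.

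*The kernel.* On the support of $M$ we have $|\eta_n-\tau|\lesssim1$ for all $n$, $|\operatorname{Im}w|\le1$, and $\operatorname{dist}(\eta,\Gamma)\gtrsim1$. Moreover,

$$G_n=\exp\big(-\tfrac12|\eta_n-\tau|^2\pm i\eta_n\cdot\operatorname{Im}w-\tfrac12|\operatorname{Im}w|^2\big).$$

So $M$ is supported in a ball of radius $O(1)$, and its derivatives up to order $5d+5$ are $O(1)$. Therefore

$$M(\eta)=\int_{\mathbb R^{3d}}k(s)\,e^{is\cdot\eta}\,ds,\qquad|k(s)|\lesssim(1+|s|)^{-5d-5}.$$

*Cancellation.* Let $\sigma\in\mathbb R^d$ attain $\tilde W$ at our point. Put

$$e_n=e^{is_n\cdot(\eta_n-\sigma)}-1,\qquad k_\sigma(s)=k(s)\,e^{i(s_1+s_2+s_3)\cdot\sigma},$$

so that $M=\int k_\sigma\,(1+e_1)(1+e_2)(1+e_3)\,ds$. Since $\psi(0)=0$,

$$M(\sigma,\sigma,\sigma)=M(\eta_1,\sigma,\sigma)=M(\sigma,\eta_2,\sigma)=0 .$$

Thus the terms $1$, $e_1$ and $e_2$ of the expanded product integrate to zero. Fix $\omega\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. The multiplier $\Pi=\omega(\eta_3-\tau)$ equals $1$ on the support of $M$, so

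$$M=\Pi\int k_\sigma(s)\,\big(e_3+e_1e_2+e_1e_3+e_2e_3+e_1e_2e_3\big)\,ds.\tag{19}$$

Each of these five terms contributes to $T$ an expression

$$\int k_\sigma(s)\cdot B(F_1,F_2)\;(\Pi F_3)(x)\,ds .$$

Here $F_n=e_nu_n$ if $e_n$ occurs in the term, $F_n=u_n$ otherwise, and

$$B(F_1,F_2)=-i\int F_1(x+A_1^Ty)\,F_2(x+A_2^Ty)\,y\,g(y)\,dy$$

is the bilinear average with symbol $\zeta e^{-|\zeta|^2/2}$. In particular, $B(u_1,u_2)=Z$.

*Size estimates.* Let $\|F\|_x^2=\int|F(x+y)|^2(1+|y|)^{-d-1}dy$. Since $\|L_3^{\pm1}\|\lesssim1$, the convolution kernel of $\Pi$ is $O((1+|y|)^{-d-1})$. By Cauchy–Schwarz and (1),

$$|B(F_1,F_2)|\lesssim\|F_1\|_x\|F_2\|_x,\qquad|(\Pi F_3)(x)|\lesssim\|F_3\|_x .$$

By (3), $\|u_n\|_x^2\lesssim\tilde\rho$ and $\|(\eta_n-\sigma)u_n\|_x^2\lesssim\tilde W$.

Up to a unimodular constant, $e^{is_n\cdot(\eta_n-\sigma)}$ is a translation by a vector of length at most $|s_n|$. Its norm with respect to $\|\cdot\|_x$ is thus at most $(1+|s_n|)^{(d+1)/2}$. Using both the definition of $e_n$ and the formula

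$$e_n=i\int_0^1e^{i\theta s_n\cdot(\eta_n-\sigma)}\,s_n\cdot(\eta_n-\sigma)\,d\theta,$$

we obtain

$$\|e_nu_n\|_x\lesssim(1+|s|)^{(d+3)/2}\min(\tilde\rho,\tilde W)^{1/2}.$$

The term $e_3$ in (19) therefore contributes $O(|Z|\tilde W^{1/2})$. Each other term contains at least two of the $e_n$, and contributes $O(\tilde\rho^{1/2}\tilde W)$. The integrals in $s$ converge because $5d+5-\frac32(d+3)>3d$. ∎

## 6. Proof of the theorem

Normalize $\|f_n\|_{p_n}=1$. For $\lambda>0$, let a superscript $\lambda$ denote the quantities built from the triple $f^\lambda=(\lambda^{-1/p_n}f_n)_{n=1}^3$. Since $\sum1/p_n=1$,

$$T^\lambda=\lambda^{-1}T,\qquad|Z^\lambda|^2=\lambda^{-2+2/p_3}|Z|^2,\qquad\rho^\lambda=\sum_n\lambda^{-2/p_n}\rho_n,\qquad\tilde\rho^\lambda=\sum_n\lambda^{-2/p_n}\tilde\rho_n .$$

Fix $(x,w,t)$. Both $\rho^\lambda$ and $\tilde\rho^\lambda$ decrease continuously from $\infty$ to $0$. Define $\lambda_0$ and $\lambda_1$ by $\rho^{\lambda_0}=2=\tilde\rho^{\lambda_1}$. As $p_n>2$,

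$$1\le\rho^\lambda\le2\ \text{ for }\lambda\in[\lambda_0,2\lambda_0],\qquad1\le\tilde\rho^\lambda\le2\ \text{ for }\lambda\in[\lambda_1,2\lambda_1].$$

By (3) and scaling, $\rho_n\lesssim\tilde\rho_n$. Hence $\lambda_0\lesssim\lambda_1$.

For $\lambda\in[\lambda_1,2\lambda_1]$, Proposition 5 applied to $f^\lambda$ gives $\lambda^{-1}|T|\lesssim\tilde W^\lambda+|Z^\lambda|^2$. Integrate this over $[\lambda_1,2\lambda_1]$. Since $p_3>2$,

$$\int_{\lambda_1}^{2\lambda_1}|Z^\lambda|^2\,d\lambda=\Big(\frac{\lambda_0}{\lambda_1}\Big)^{1-2/p_3}\int_{\lambda_0}^{2\lambda_0}|Z^\lambda|^2\,d\lambda\lesssim\int_{\lambda_0}^{2\lambda_0}|Z^\lambda|^2\,d\lambda .$$

Thus, at every point,

$$|T|\lesssim\int_0^\infty\Big(\mathbf 1_{\{1\le\tilde\rho^\lambda\le2\}}\,\tilde W^\lambda+\mathbf 1_{\{1\le\rho^\lambda\le2\}}\,|Z^\lambda|^2\Big)\,d\lambda .$$

Integrate with respect to $\nu$. By (18) and Propositions 2 and 4,

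$$|\Lambda|\lesssim\int_0^\infty N(f^\lambda)\,d\lambda .$$

Where $|f^\lambda|^2>\frac18$, the largest component satisfies $|f_n^\lambda|>\frac15$ and $|f^\lambda|^2\le3|f_n^\lambda|^2$. Using $p_n>2$ once more, we conclude that

$$|\Lambda|\lesssim\sum_{n=1}^3\int|f_n(x)|^2\int_0^{(5|f_n(x)|)^{p_n}}\lambda^{-2/p_n}\,d\lambda\,dx=\sum_{n=1}^3\frac{5^{p_n-2}}{1-2/p_n}\,\|f_n\|_{p_n}^{p_n}\lesssim1 .$$

This proves the theorem. ∎
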